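\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{array,booktabs,tabularx}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcolumntype{Y}{>{\raggedright\arraybackslash}X}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Rhat}{\widehat R}
\newcommand{\F}{\mathrm{F}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
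\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Universality and Sharp Normal Approximation for the\\ Log Determinant of Sample Correlation Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the log determinant of a Pearson sample correlation matrix obeys its central limit theorem, for data from an independent component model with a finite fourth moment. The population correlation matrix may be any positive definite matrix, and the dimension may be any integer with \(2\le p\le n-1\). One spectral condition is necessary and sufficient. It holds automatically as \(p\to\infty\) unless the components are symmetric signs, in which case it can fail. The fourth moment assumption cannot be weakened. For Gaussian data we also prove a first Edgeworth expansion in total variation, uniformly in the dimension, the sample size, and the population matrix. It gives the worst case error of the normal approximation with its exact constant, which in the proportional regime is \((3\sqrt{\pi n})^{-1}\) in Kolmogorov distance.
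\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let \(\Rhat\) be the Pearson correlation matrix of \(n\) independent observations in \(\mathbb R^p\), let \(R\) be the population correlation matrix, and put \(m=n-1\). The Gaussian likelihood ratio test of complete independence rejects for small values of \(\log|\Rhat|\), so the power of this test depends on the law of \(\log|\Rhat|\) when \(R\ne I_p\).

For Gaussian observations, \citet[Theorem~3.1]{Zhao2026a} proved that
\begin{equation}
\frac{\log|\Rhat|-\log|R|-b_{m,p}}
{\{v_{m,p}+2m^{-1}\tr((R-I_p)^2)\}^{1/2}}\Rightarrow N(0,1)
\label{eq:zhao}
\end{equation}
whenever \(p\to\infty\), \(p\le m\), and \(R\) is positive definite. Here \(b_{m,p}\) and \(v_{m,p}\) are the mean and variance under \(R=I_p\). This removed the restrictions on \(R\) in \citet{Jiang2019}. Section~6 of Zhao's paper lists three open directions. The first two are an equally unrestricted theorem for non-Gaussian data and a uniform rate of convergence.

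On the first, the closest result is that of \citet{Parolya2024}, who allow independent components with a finite fourth moment. They require \(p/n\) to have a positive limit and the spectrum of \(R\) to be bounded. For empirically centered data they also impose \(1-p/n=O(n^{-1/12})\) when the limit is one. On the second, \citet{Zhao2026b} found the exact asymptotic Kolmogorov distance for \(R=I_p\). For general \(R\) that paper gives an upper bound, which is not claimed to be sharp.

We answer both questions. Theorem~\ref{thm:main} removes Gaussianity from \eqref{eq:zhao}, covers every dimension, and gives a necessary and sufficient condition. Theorem~\ref{thm:edgeworth} identifies the first correction to \eqref{eq:zhao} for every \(R\).

\subsection{Why unbounded spectra change the problem}

When \(\|R\|\) is bounded, the division by the sample variances contributes a linear term and a deterministic shift. With a large eigenvalue, its quadratic term can matter in two ways. If the components are symmetric signs, the linear term can lose its variance, and the limit need not be normal. If they are Gaussian, the quadratic term contributes to the skewness at leading order. For example, when all correlations equal a fixed \(\rho\in(0,1)\) and \(p\to\infty\), the coefficient in the Edgeworth expansion is \(\{\sqrt2(3\rho-2)+o(1)\}/\sqrt m\). It changes sign at \(\rho=2/3\).

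\subsection{What is new in the proof}

The non-Gaussian proof uses the method of perpendiculars of \citet{Girko1998}, as developed by \citet{NguyenVu2014}, \citet{BaoPanZhou2015}, and \citet{WangHanPan2018}. The second order expansion of the sample variances is that of \citet{Parolya2024}; we control it uniformly in \(R\). The main difficulty near \(p=m\) is the size of the diagonal entries of the Gram--Schmidt projections. The usual treatment combines resolvent estimates with Gaussian replacement of the last rows \citep{BaoPanZhou2015,WangHanPan2018,LiLiuXieZhou2026}. We use a one step recursion for the second moment of a diagonal entry (Lemma~\ref{lem:deloc}), which remains valid down to rank one.

The Gaussian proof starts from three tools of \citet{Zhao2026a}: the separation of a linear term from a nonlinear remainder, the Mehler bound for that remainder, and the Wishart transform. We compute the first two moments of the remainder under a complex exponential tilt, which gives its contribution to the skewness. High frequencies are handled by integration by parts with a cutoff, a standard device of Malliavin calculus \citep{Nualart2006}. We apply it along rays from a suitably chosen point in Bartlett coordinates.

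\subsection{Contributions}

\begin{enumerate}
\item We give a necessary and sufficient condition for the central limit theorem under a finite fourth moment, for all \(2\le p\le m\) and all positive definite \(R\).
\item We show that the condition is automatic as \(p\to\infty\) for every component law except one, and that the moment assumption is optimal.
\item For Gaussian data, we prove an Edgeworth expansion in total variation with a universal remainder bound, and we find the exact worst case error over \(R\).
\end{enumerate}

\section{Related results}
\label{sec:related}

Under the Gaussian null hypothesis the determinant is a product of independent beta variables. This underlies the limit theorems of \citet{Rouault2007}, \citet{JiangYang2013}, and \citet{JiangQi2015}, the Berry--Esseen bound of \citet{HJP2022}, and the expansions of \citet{XieSun2021} and \citet{Zhao2026b}. For uncentered data with \(R=I_p\) and proportional growth, \citet{HeinyParolya2024} and \citet{LiLiuXieZhou2026} allow an infinite fourth moment; our results do not contain theirs. \citet{LiuShaoShiXu2026} study square determinants beyond the fourth moment, without Pearson normalization. Table~\ref{tab:comparison} compares the results that allow \(R\ne I_p\).

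\begin{table}[htbp]
\centering
\footnotesize
\begin{tabularx}{\textwidth}{@{}YYYY@{}}
\toprule
Source & Data and dimension & Population matrix & Conclusion\\
\midrule
\citet{Jiang2019} & Gaussian, \(n>p+4\) & \(\lambda_{\min}(R)>1/2\) and side conditions & CLT\\
\citet{Yin2022} & Independent components, interior proportional & Convergence of several functionals & CLT\\
\citet{Parolya2024} & Fourth moment, proportional & Bounded spectrum & CLT\\
\citet{Zhao2026a} & Gaussian, \(p\to\infty\) & Arbitrary & CLT\\
\citet{Zhao2026b} & Gaussian & Arbitrary & Kolmogorov bound, shown sharp for \(R=I_p\)\\
Theorem~\ref{thm:main} & Fourth moment, \(2\le p\le m\) & Arbitrary & Exact criterion for the CLT\\
Theorem~\ref{thm:edgeworth} & Gaussian, \(2\le p\le m\) & Arbitrary & Expansion in total variation\\
\bottomrule
\end{tabularx}
\caption{Results on \(\log|\Rhat|\) under a nonidentity population correlation matrix.}
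\label{tab:comparison}
\end{table}

\section{Model, notation, and main results}
\label{sec:results}

Fix a real random variable \(\xi\) with \(\E\xi=0\), \(\E\xi^2=1\), and \(\kappa=\E\xi^4-3<\infty\). Then \(\kappa\ge-2\), with equality only for the Rademacher law. Let \(Y=(y_{jk})\) be a \(p\times n\) matrix of independent copies of \(\xi\), with columns \(Y_k\in\mathbb R^p\) and rows \(y_j\in\mathbb R^n\). The observations are
\[
x_k=x_0+\Gamma Y_k,\qquad 1\le k\le n,
\]
where \(x_0\) is deterministic and \(\Gamma\) is a deterministic invertible \(p\times p\) matrix. Let \(B\) be obtained by scaling each row of \(\Gamma\) to unit length, so that \(R=(r_{ij})=BB^\top\). Both \(p\) and \(B\) may depend on \(n\), and always \(2\le p\le m\). We write \(|\cdot|\) for the determinant of a matrix and \(\|\cdot\|\) for its operator norm. Put
\[
A=R-I_p,\qquad D=B^\top B-I_p,\qquad a=\tr(A^2)=\tr(D^2),
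\]
\[
a_\kappa=a+\frac\kappa2\sum_jD_{jj}^2
=\sum_{j\ne l}D_{jl}^2+\frac{\kappa+2}2\sum_jD_{jj}^2 .
\]
Note that \(\tr D=0\). With \(H=I_n-n^{-1}\1\1^\top\), \(W=YHY^\top\), \(Q_i=(BWB^\top)_{ii}\), and \(Z_i=Q_i/m-1\), the statistic is
\begin{equation}
L=\log|\Rhat|=\log|R|+\log|W/m|-\sum_{i=1}^p\log(1+Z_i).
\label{eq:L}
\end{equation}
We set \(L=-\infty\) if \(W\) is singular.

Let \(d=m-p\) and \(k_j=m-j+1\). Write \(\psi\) for the digamma function and \(\psi_r\) for its derivatives. Define
\[
b=b_{m,p}=\sum_{j=1}^p\{\psi(k_j/2)-\psi(m/2)\},\qquad
v=v_{m,p}=\sum_{j=1}^p\{\psi_1(k_j/2)-\psi_1(m/2)\},
\]
\begin{equation}
\mu_n=\log|R|+b+\frac\kappa{2m}\Bigl(\sum_{i,j}B_{ij}^4-p\Bigr),
\qquad
\sigma_n^2=v+\frac{2a_\kappa}m .
\label{eq:mu-sigma}
\end{equation}
For \(\kappa=0\) these are the center and variance in \eqref{eq:zhao}. The kurtosis term in \(\mu_n\) agrees with that of \citet{Parolya2024}.

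\begin{theorem}[Logarithmic law]
\label{thm:main}
Let \(n\to\infty\), with any dimensions \(2\le p_n\le m\) and any invertible matrices \(B_n\) with unit rows. Then
\[
\frac{\log|\Rhat_n|-\mu_n}{\sigma_n}\Rightarrow N(0,1)
\qquad\text{if and only if}\qquad
\eta_n:=\frac{\|R_n\|}{m\sigma_n}\to0 .
\]
\end{theorem}

\begin{corollary}
\label{cor:automatic}
Suppose that \(\xi\) is not Rademacher, or that \(B_n=R_n^{1/2}\). Then the convergence in Theorem~\ref{thm:main} holds if and only if \(p+m\tr((R_n-I_p)^2)\to\infty\). In particular, it holds for every sequence of positive definite \(R_n\) as soon as \(p\to\infty\).
\end{corollary}

\begin{proposition}[The hypotheses are sharp]
\label{prop:sharp}
\textup{(i)} For Rademacher \(\xi\), there is a sequence with \(p\to\infty\) for which the convergence fails.

\textup{(ii)} If \(\E\xi=0\), \(\E\xi^2=1\), and \(\E\xi^4=\infty\), there is a fixed \(2\times2\) matrix \(B\) such that \(\sqrt n(L-c_n)\) is not tight for any constants \(c_n\).
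\end{proposition}

Now let the data be Gaussian. By \citet[Lemma~5.1 and Proposition~3.2]{Zhao2026a}, \(\E L=\log|R|+b\) and
\begin{equation}
\tau^2:=\Var L=v+\sum_{i\ne j}c_m(r_{ij}),\qquad
c_m(r)=\sum_{k\ge1}\frac{(k-1)!}{k\,(m/2)_k}r^{2k},
\label{eq:tau}
\end{equation}
where \((\cdot)_k\) is the rising factorial. The same paper shows that \(c_m(1)=\psi_1(m/2)\) and
\begin{equation}
2a/m\le\tau^2-v\le2a/m+4a/m^2 .
\label{eq:tau-bounds}
\end{equation}
Let \(\lambda_i(A)\) be the eigenvalues of \(A\), and put
\[
a_i=\sum_{j\ne i}r_{ij}^2,\qquad
h=a+\sum_i|\lambda_i(A)|^3,\qquad
\cA=\sum_{j=1}^p\{\psi_2(m/2)-\psi_2(k_j/2)\},
\]
\[
\cK=\frac{12\sum_ia_i^2-12a-8\tr(A^3)}{m^2},\qquad
\gamma=\frac{\cK-\cA}{\tau^3},\qquad
\delta=\frac{\cA+h/m^2}{\tau^3}.
\]
The null third cumulant is \(-\cA\). We will see that \(|\gamma|\le12\delta\). Let \(\varphi\) be the standard normal density, and let \(d_{\rm K}(R)\) and \(d_{\rm TV}(R)\) be the Kolmogorov and total variation distances from the law of \((L-\E L)/\tau\) to \(N(0,1)\).

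\begin{theorem}[Uniform Edgeworth expansion]
\label{thm:edgeworth}
There is a universal constant \(C\) such that, for Gaussian data, all \(2\le p\le m\), all positive definite \(R\), and all Borel sets \(\mathcal B\),
\[
\left|\Pp\Bigl(\frac{L-\E L}\tau\in\mathcal B\Bigr)
-\int_{\mathcal B}\Bigl\{1+\frac\gamma6(x^3-3x)\Bigr\}\varphi(x)\dd x\right|
\le C\delta^{5/4}.
\]
Consequently,
\[
d_{\rm K}(R)=\frac{|\gamma|}{6\sqrt{2\pi}}+O(\delta^{5/4}),\qquad
d_{\rm TV}(R)=\frac{(1+4e^{-3/2})|\gamma|}{6\sqrt{2\pi}}+O(\delta^{5/4}).
\]
\end{theorem}

\begin{corollary}[The worst population matrix]
\label{cor:worst}
For \(x\ge0\) put
\[
\Lambda(x)=\frac{\cA+6x/m+\sqrt{8/m}\,x^{3/2}}{(v+x)^{3/2}},
\qquad \Lambda_*=\sup_{x\ge0}\Lambda(x).
\]
For Gaussian data, as \(p\to\infty\) with \(m\ge p\) arbitrary,
\[
\sup_Rd_{\rm K}(R)\sim\frac{\Lambda_*}{6\sqrt{2\pi}},\qquad
\sup_Rd_{\rm TV}(R)\sim\frac{(1+4e^{-3/2})\Lambda_*}{6\sqrt{2\pi}},\qquad
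\Lambda_*\asymp\frac{\cA}{v^{3/2}}+\frac1{\sqrt m}.
\]
Equicorrelation matrices attain both suprema asymptotically. If \(\limsup p/m<1\), then \(\Lambda_*\asymp p^{-1}+m^{-1/2}\). If also \(p/\sqrt m\to\infty\), then \(\sup_Rd_{\rm K}(R)\sim(3\sqrt{\pi m})^{-1}\).
\end{corollary}

By \eqref{eq:tau-bounds}, replacing \(\tau\) by the denominator in \eqref{eq:zhao} changes both distances by \(O(1/m)\). The corollary therefore applies to \eqref{eq:zhao} as well.

\section{A reminder on quadratic forms}
\label{sec:forms}

The letters \(c,C\) denote positive constants. In this section and the next, they may depend on the law of \(\xi\). For a random variable, \(\|\cdot\|_r\) is the \(L^r\) norm.

\begin{lemma}
\label{lem:forms}
Let \(y\) be a vector of independent copies of \(\xi\), of any length. For symmetric \(M\), write \(Z=y^\top My-\tr M=Z'+Z''\), where \(Z'=\sum_lM_{ll}(y_l^2-1)\). Then \(Z'\) and \(Z''\) are orthogonal, and
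\[
\E Z^2=2\|M\|_{\F}^2+\kappa\sum_lM_{ll}^2,\qquad
\|Z''\|_4\le C\|Z''\|_2 .
\]
There is a nonincreasing function \(\omega\), depending only on the law of \(\xi\), such that \(\omega(x)\to0\) as \(x\to\infty\) and
\begin{equation}
\E(Z^2;\,|Z|>x\|Z\|_2)\le\omega(x)\,\E Z^2 .
\label{eq:UI}
\end{equation}
\end{lemma}

\begin{proof}
Orthogonality and the variance follow by expansion. Burkholder's inequality gives \(\|\sum\Delta_l\|_4^2\le C\sum\|\Delta_l\|_4^2\) for martingale differences. Applying it twice to \(Z''=2\sum_ly_l\sum_{l'<l}M_{ll'}y_{l'}\) gives the \(L^4\) bound. If \(\kappa=-2\), then \(Z'=0\) and \eqref{eq:UI} follows. Otherwise, split \(\xi^2-1\) into a bounded centered part and a centered part of \(L^2\) norm at most \(\epsilon\). This writes \(Z\) as a variable of \(L^4\) norm at most \(C_\epsilon\|Z\|_2\) plus one of \(L^2\) norm at most \(C\epsilon\|Z\|_2\). Hence the variables \(Z^2/\E Z^2\) are uniformly integrable.
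\end{proof}

We also use the following weak law, which is proved by truncation. If the adapted variables \(\zeta_j\) come from a fixed uniformly integrable family, then
\begin{equation}
\frac1N\sum_{j\le N}(\zeta_j-\E_{j-1}\zeta_j)\to0\quad\text{in }L^1\text{ as }N\to\infty .
\label{eq:wlln}
\end{equation}
The deterministic facts we need about \(b\) and \(v\) are in Lemma~\ref{lem:null-variance}. The one used most often is \(p/m\le\sqrt{2v}\le\sqrt2\,\sigma_n\).

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof-main}

\subsection{An exact decomposition}

Write \(\sigma=\sigma_n\), \(\ell(x)=x-\log(1+x)\ge0\), and \(\bar Y=n^{-1}\sum_kY_k\). Put
\begin{align*}
G&=\log|W/m|-\tr(W/m-I_p),&
\bar G&=b-\frac{(2+\kappa)p}{2m},\\
F&=\sum_i\ell(Z_i),&
\bar F&=\frac1{2m}\Bigl(2p+\kappa\sum_{i,j}B_{ij}^4\Bigr).
\end{align*}
We have \(\sum_iZ_i=\tr(W/m-I_p)+\tr(DW)/m\) and \(W=YY^\top-n\bar Y\bar Y^\top\). Thus, when \(W\) is nonsingular, \eqref{eq:L} becomes
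\begin{equation}
L-\mu_n=N_n+\frac nm\bar Y^\top D\bar Y+(F-\bar F),
\qquad
N_n=G-\bar G-\frac1m\tr(DYY^\top).
\label{eq:decomp}
\end{equation}

\begin{lemma}[The diagonal normalization]
\label{lem:diagonal}
If \(\eta_n\to0\), then \(F-\bar F\) and \(\bar Y^\top D\bar Y\) are \(o_p(\sigma)\).
\end{lemma}

\begin{proof}
Since \(p+a=\tr(R^2)\le p\|R\|\),
\begin{equation}
\frac{p+a}{m^2}\le\sqrt2\,\eta_n\sigma^2=o(\sigma^2).
\label{eq:eta-use}
\end{equation}
The variable \(n\bar Y^\top D\bar Y\) is a quadratic form in the entries of \(Y\). Its matrix \(D\otimes\1\1^\top/n\) has trace zero and squared Frobenius norm \(a\). Its second moment is therefore at most \(Ca\), which proves the second claim.

Each \(Z_i\) is a centered quadratic form with \(\E Z_i^2\le C/m\). By \eqref{eq:UI},
\[
\Pp(\max_i|Z_i|>\epsilon)\le\frac{Cp}{m\epsilon^2}\,\omega(c\epsilon\sqrt m)\to0 .
\]
As \(\E\sum_iZ_i^2\le Cp/m\), it follows that \(F=\frac12\sum_iZ_i^2+o_p(p/m)\).

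Put \(\zeta_{ik}=(BY_k)_i^2-1\). Then \(mZ_i=\sum_k\zeta_{ik}+1-n(B\bar Y)_i^2\), and the last two terms are bounded in \(L^2\). Hence
\[
\sum_iZ_i^2=\frac1{m^2}\sum_k\sum_i\zeta_{ik}^2
+\frac1{m^2}\sum_{k\ne k'}\sum_i\zeta_{ik}\zeta_{ik'}+O_p(pm^{-3/2}).
\]
The variables \(p^{-1}\sum_i\zeta_{ik}^2\) are independent over \(k\), and they are uniformly integrable by \eqref{eq:UI} and convexity. By \eqref{eq:wlln}, the first term is \(2\bar F+o_p(p/m)\). The second term is centered, with variance at most \(Cm^{-2}\sum_{i,i'}\Cov(\zeta_{i1},\zeta_{i'1})^2\). Here
\[
\Cov(\zeta_{i1},\zeta_{i'1})=2r_{ii'}^2+\kappa\sum_jB_{ij}^2B_{i'j}^2 .
\]
Both \(r_{ii'}^2\) and the sum over \(j\) lie in \([0,1]\). Their totals over \(i,i'\) are \(\tr(R^2)\) and \(\sum_j(B^\top B)_{jj}^2\le\tr(R^2)\). The variance is thus at most \(C(p+a)/m^2\), and \eqref{eq:eta-use} completes the proof.
\end{proof}

\subsection{The diagonal of the Gram--Schmidt projections}

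Let \(P_1=H\), and let \(P_{j+1}\) be obtained from the projection \(P_j\) by removing the direction of \(P_jy_j\). If \(P_jy_j=0\), remove instead a measurably chosen direction in the range of \(P_j\). Then \(P_j\) has rank \(k_j\), depends only on \(y_1,\ldots,y_{j-1}\), and satisfies
\[
|W|=\prod_{j=1}^py_j^\top P_jy_j .
\]
Write \(\E_{j-1}\) for conditional expectation given \(y_1,\ldots,y_{j-1}\), and put
\[
X_j=\frac{y_j^\top P_jy_j}{k_j}-1,\qquad
\pi_{jl}=\frac{(P_j)_{ll}}{k_j},\qquad
\Pi_j=\sum_{l=1}^n\Bigl(\pi_{jl}-\frac1n\Bigr)^2=\sum_{l=1}^n\pi_{jl}^2-\frac1n .
\]
The last equality holds because \(\sum_l\pi_{jl}=1\).

\begin{lemma}
\label{lem:deloc}
For all \(j\le p\le m\),
\[
\E\sum_l\pi_{jl}^2\le\frac Cn,
\qquad
\sum_{j=1}^p\E\Pi_j\le\frac{Cp^2}{m^{5/2}} .
\]
\end{lemma}

\begin{proof}
Fix \(j<p\) and \(l\), and write \(P=P_j\) and \(k=k_j\ge2\). If \(P_{ll}=0\), then \((P_{j+1})_{ll}=0\). Otherwise \(u=Pe_l/\sqrt{P_{ll}}\) is a unit vector in the range of \(P\), and for \(Py_j\ne0\),
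\[
(P_{j+1})_{ll}=P_{ll}\Bigl(1-\frac{\langle u,y_j\rangle^2}{k(1+X_j)}\Bigr).
\]
Hence, also when \(Py_j=0\),
\[
0\le(P_{j+1})_{ll}\le P_{ll}(1-t),\qquad
t=\frac{\langle u,y_j\rangle^2}{k(1+|X_j|)} .
\]
We have \(\E_{j-1}\langle u,y_j\rangle^2=1\), \(\E_{j-1}\langle u,y_j\rangle^4\le C\), and \(\E_{j-1}X_j^2\le C/k\). Using \(1/(1+x)\ge1-x\) and Cauchy--Schwarz, we get \(\E_{j-1}t\ge k^{-1}-Ck^{-3/2}\) and \(\E_{j-1}t^2\le Ck^{-2}\). Therefore
\[
\E_{j-1}(1-t)^2\le(1-1/k)^2(1+Ck^{-3/2}),
\qquad
\E\pi_{j+1,l}^2\le(1+Ck_j^{-3/2})\,\E\pi_{jl}^2 .
\]
Since \(\pi_{1l}=1/n\) and \(\sum k^{-3/2}<\infty\), iteration gives
\[
\E\Pi_j\le\frac Cn\sum_{k_j<k\le m}k^{-3/2}.
\]
This proves the first bound. For the second, sum over \(j\), and use \((k-d)/k\le p/m\) and \(\sum_{d<k\le m}k^{-1/2}\le2p/\sqrt m\).
\end{proof}

\subsection{The second order term, including the hard edge}

\begin{lemma}
\label{lem:second-order}
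If \(p\to\infty\), then \(\Pp(|W|=0)\to0\) and
\[
\sum_{j=1}^p\ell(X_j)=\sum_{j=1}^p\frac1{k_j}+\frac{\kappa p}{2m}+o_p(\sqrt v).
\]
\end{lemma}

\begin{proof}
Passing to subsequences, we may assume that \(p/m\) stays away from one or tends to one.

\smallskip\noindent\emph{Case 1: \(p/m\le1-c\).}
Here \(\E_{j-1}X_j^2=2/k_j+\kappa(1/n+\Pi_j)\le C/m\). By the conditional form of \eqref{eq:UI}, the variables \(mX_j^2\) are uniformly integrable, and \(\max_j|X_j|\to0\) in probability. Thus \(\sum\ell(X_j)=\frac12\sum X_j^2+o_p(p/m)\). By \eqref{eq:wlln}, \(\sum X_j^2=\sum\E_{j-1}X_j^2+o_p(p/m)\). Lemma~\ref{lem:deloc} now gives the claim.

\smallskip\noindent\emph{Case 2: \(p/m\to1\).}
Here \(v\to\infty\), so it suffices to show that \(\sum_j\{\ell(X_j)-1/k_j\}\) is tight. Write \(X_j=U_j+V_j\), with diagonal part \(U_j=\sum_l\pi_{jl}(y_{jl}^2-1)\). Lemmas~\ref{lem:forms} and~\ref{lem:deloc} give
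\[
\E U_j^2\le\frac Cn,\qquad
\E_{j-1}U_j^2\le\frac C{k_j},\qquad
\E V_j^4\le\frac C{k_j^2},\qquad
\E_{j-1}V_j^2=\frac2{k_j}-2\sum_l\pi_{jl}^2 .
\]
Fix \(K\). By Markov's inequality and \eqref{eq:UI}, outside an event of probability at most \(C/K+C\omega(c\sqrt K)\), we have \(|U_j|,|V_j|\le1/4\) for all \(j\) with \(k_j>K\). For these \(j\) we then have
\[
|\ell(X_j)-V_j^2/2|\le C(|V_j|^3+U_j^2+|U_jV_j|).
\]
The expected sum of the right side is at most
\[
C\sum_j\{k_j^{-3/2}+n^{-1}+(nk_j)^{-1/2}\}\le C.
\]
Moreover, \(\sum(V_j^2-\E_{j-1}V_j^2)\) has variance at most \(C\sum k_j^{-2}\le C\), and \(\sum_j\E|\E_{j-1}V_j^2-2/k_j|\le C\).

At most \(K\) indices remain, and for each of them \(X_j\) is bounded in \(L^2\). For such an index, choose measurably a unit vector \(u\) in the range of \(P_j\). Then
\[
y_j^\top P_jy_j\ge\langle u,y_j\rangle^2,\qquad
\max_lu_l^2\le\max_l(P_j)_{ll}\le K\Bigl(\sum_l\pi_{jl}^2\Bigr)^{1/2}.
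\]
The last quantity tends to zero in probability by Lemma~\ref{lem:deloc}. Lindeberg's theorem, applied conditionally, gives \(\langle u,y_j\rangle\Rightarrow N(0,1)\). So \(\log(1+X_j)\) is tight. Since \(K\) is arbitrary, the whole sum is tight.

In both cases all \(X_j\) exceed \(-1\) with probability tending to one, so \(\Pp(|W|=0)\to0\).
\end{proof}

\subsection{The martingale central limit theorem}

The next statement does not assume \(\eta_n\to0\).

\begin{lemma}
\label{lem:martingale}
If \(p\to\infty\), then \(N_n/\sigma\Rightarrow N(0,1)\).
\end{lemma}

\begin{proof}
Permuting the rows of \(Y\) together with the columns of \(B\) leaves \(N_n\) unchanged. We may therefore assume that the numbers
\[
\nu_j=\frac{\kappa+2}2D_{jj}^2+\sum_{l\ne j}D_{jl}^2
\]
are nonincreasing. Their sum is \(a_\kappa\), so \(\nu_j\le a_\kappa/j\).

Put \(C_j=P_j/k_j-H/m\). The product formula for \(|W|\) gives
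\[
G=\sum_j\log\frac{k_j}m+\sum_jy_j^\top C_jy_j-\sum_j\ell(X_j).
\]
By Lemmas~\ref{lem:second-order} and~\ref{lem:null-variance}, \(G-\bar G=\sum_jy_j^\top C_jy_j+o_p(\sqrt v)\). The matrix \(C_j\) has trace zero and diagonal entries \(\pi_{jl}-1/n\), and
\[
2\|C_j\|_{\F}^2=v_j:=2(1/k_j-1/m).
\]
The diagonal parts of the forms \(y_j^\top C_jy_j\) are martingale differences of total variance \((\kappa+2)\sum\E\Pi_j=o(v)\). The off-diagonal parts \(\alpha_j\) are martingale differences with \(\E_{j-1}\alpha_j^2=v_j-2\Pi_j\). Let \(J=\lfloor\sqrt p\rfloor\). Since \(\sum_{j\le J}v_j\le Cp/m^2=o(v)\),
\[
G-\bar G=\sum_{j>J}\alpha_j+o_p(\sqrt v).
\]

Next, \(\tr D=0\) gives \(m^{-1}\tr(DYY^\top)=\sum_{k\le n}\beta_k'+\sum_{j>J}\beta_j\), where
\begin{align*}
\beta_k'&=\frac1m\sum_{j,l\le J}D_{jl}(y_{jk}y_{lk}-\1_{(j=l)}),\\
\beta_j&=\frac1m\sum_{k=1}^n\{D_{jj}(y_{jk}^2-1)+2z_{jk}y_{jk}\},
\qquad z_{jk}=\sum_{l<j}D_{jl}y_{lk}.
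\end{align*}
Reveal the first \(J\) rows column by column, and then the other rows one at a time. In this filtration,
\[
-\beta_1',\ldots,-\beta_n',\quad
\alpha_{J+1}-\beta_{J+1},\ldots,\alpha_p-\beta_p
\]
is a martingale difference array with sum \(N_n+o_p(\sigma)\). We check the two conditions of the martingale central limit theorem \citep[Corollary~3.1]{HallHeyde1980}.

\smallskip\noindent\emph{Conditional variance.}
The variable \(\alpha_j\) is an off-diagonal form in \(y_j\), while \(\beta_j\) is a sum of functions of single entries of \(y_j\). Hence \(\E_{j-1}(\alpha_j\beta_j)=0\). Lemmas~\ref{lem:deloc} and~\ref{lem:null-variance} give \(\sum_{j>J}\E_{j-1}\alpha_j^2=v+o_p(v)\). The variances of the \(\beta_k'\) and the \(\beta_j\) add up to \(2na_\kappa/m^2\), and the \(\beta_k'\) are independent. Finally,
\[
\sum_{j>J}\E_{j-1}\beta_j^2=\frac1{m^2}\sum_{k=1}^n\sum_{j>J}
\{(\kappa+2)D_{jj}^2+4\E(\xi^3)D_{jj}z_{jk}+4z_{jk}^2\}.
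\]
The inner sums are independent over \(k\). They have \(L^2\) norm at most \(Ca_\kappa\), because \(|\E\xi^3|\le\sqrt{\kappa+2}\) and \(\|z_{jk}\|_4^2\le C\nu_j\). The display thus has standard deviation at most \(C\sigma^2/\sqrt m\). The total conditional variance is therefore \(\sigma^2(1+o_p(1))\).

\smallskip\noindent\emph{Lindeberg's condition.}
The \(\beta_k'\) and \(\beta_j\) are centered quadratic forms in the entries of \(Y\), and each \(\alpha_j\) is one conditionally. They satisfy
\[
\E\beta_k'^2\le\frac{\sigma^2}m,\qquad
\E\beta_j^2\le\frac{4n\nu_j}{m^2}\le\frac{C\sigma^2}J\quad(j>J),\qquad
\E_{j-1}\alpha_j^2\le\max_jv_j=o(\sigma^2).
\]
Their variances sum to \(O(\sigma^2)\). By \eqref{eq:UI}, each of the three families satisfies Lindeberg's condition, and hence so does the array.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
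By the subsequence principle, we may assume that \(p\to\infty\) or that \(p\) is constant, and that \(\eta_n\to0\) or \(\eta_n\ge c>0\).

\smallskip\noindent\emph{Diverging \(p\).}
If \(\eta_n\to0\), combine \eqref{eq:decomp} with Lemmas~\ref{lem:diagonal} and~\ref{lem:martingale}.

Suppose that \(\eta_n\ge c\). Let \(u\) be a unit top eigenvector of \(B^\top B\), so that \(D\succeq\|R\|uu^\top-I_p\). Lindeberg's theorem gives \(\zeta_n=\sqrt n\langle u,\bar Y\rangle\Rightarrow N(0,1)\), and Lemma~\ref{lem:forms} gives \(n\|\bar Y\|^2/p\to1\) in probability. Also \(F\ge0\) and \(\bar F\le C\sigma\). So there is a constant \(C_0\) such that, with probability tending to one,
\[
\frac{L-\mu_n}\sigma\ge\frac{N_n}\sigma+c\zeta_n^2-C_0 .
\]
With \(\zeta\sim N(0,1)\), Lemma~\ref{lem:martingale} yields
\[
\liminf_n\Pp\Bigl(\frac{L-\mu_n}\sigma>x\Bigr)
\ge\Pp(c\zeta^2>2x+C_0)-\Pp(\zeta\le-x).
\]
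For large \(x\), the right side exceeds \(\Pp(\zeta>x)\). The convergence therefore fails.

\smallskip\noindent\emph{Constant \(p\).}
Now \(1\le\|R\|\le p\), \(m^2v\to p(p-1)\), and \(\mu_n-\log|R|=O(1/m)\). The matrix \(\Xi=n^{-1/2}(YY^\top-nI_p)\) is tight. Taylor expansion in \eqref{eq:decomp} gives
\begin{equation}
m(L-\log|R|)=-\tr(DYY^\top)+n\bar Y^\top D\bar Y
-\frac12\tr(\Xi^2)+\frac12\sum_i(B\Xi B^\top)_{ii}^2+o_p(1).
\label{eq:fixed-p}
\end{equation}
The first term on the right is a sum of \(n\) independent, identically distributed, centered quadratic forms. Its variance is \(2na_\kappa=nm(\sigma^2-v)\). The other terms are tight. If \(\eta_n\to0\), then \(m\sigma\to\infty\), and \eqref{eq:UI} with Lindeberg's theorem gives the limit \(N(0,1)\).

If \(\eta_n\ge c\), pass to a subsequence along which \(B\), \(m(\mu_n-\log|R|)\), and \(m\sigma\) converge; call the last limit \(s_0\). By the same Lindeberg argument, \((\tr(DYY^\top),\sqrt n\bar Y,\Xi)\) converges to a centered Gaussian vector along a further subsequence. By \eqref{eq:fixed-p}, \(m(L-\mu_n)\) converges to a polynomial of degree at most two in independent standard normal variables. The linear part of this polynomial has variance \(s_0^2-p(p-1)<s_0^2\). If its quadratic part is nonzero, its moment generating function is infinite somewhere, so its law is not normal. In neither case is the limit \(N(0,s_0^2)\).
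\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:automatic}]
In both cases \(a_\kappa\asymp a\); if \(B=R^{1/2}\), this is because \(D=A\) has zero diagonal. Since \(1\le\|R\|\le1+\sqrt a\),
\[
(m\sigma)^{-1}\le\eta_n\le(m\sigma)^{-1}+Cm^{-1/2}.
\]
By Lemma~\ref{lem:null-variance}, \(m^2\sigma^2=m^2v+2ma_\kappa\) diverges exactly when \(p+ma\) does.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(i) Let all correlations equal \(1/2\), and let \(p=\lfloor m/2\rfloor\). Take \(B\) to be an orthogonal matrix of eigenvectors of \(R\) times the diagonal matrix of square roots of its eigenvalues. Then \(D\) is diagonal, so \(a_\kappa=0\) and \(m\sigma\le Cp\). Since \(\|R\|\ge p/2\), the ratio \(\eta_n\) does not tend to zero.

(ii) Let \(B\) have rows \((1,0)\) and \((1,1)/\sqrt2\). Since \(W_{12}=O_p(\sqrt n)\), \(W_{jj}=\|y_j\|^2+O_p(1)\), and \(\|y_j\|^2/n\to1\),
\[
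L=\log\frac{W_{11}W_{22}-W_{12}^2}{W_{11}(W_{11}+2W_{12}+W_{22})}
=-\log\Bigl(1+\frac{\|y_1\|^2}{\|y_2\|^2}\Bigr)+O_p(n^{-1/2}).
\]
If \(\sqrt n(L-c_n)\) were tight, then \(n^{-1/2}(\|y_1\|^2-c_n'\|y_2\|^2)\) would be tight for some constants \(c_n'\). Subtracting a copy with \(y_1\) resampled shows that \(n^{-1/2}\sum_k\zeta_k\) would be tight, where \(\zeta_k=y_{1k}^2-y_{1k}'^2\) is symmetric with infinite variance. But symmetry gives
\[
\Pp\Bigl(\sum_k\zeta_k\ge x\sqrt n\Bigr)
\ge\frac12\Pp\Bigl(\sum_k\zeta_k\1_{(|\zeta_k|\le K)}\ge x\sqrt n\Bigr).
\]
For each \(x\), the right side tends to \(1/4\) as \(n\to\infty\) and then \(K\to\infty\). This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:edgeworth}}
\label{sec:proof-edgeworth}

\subsection{Scales}

In this section the data are Gaussian and all constants are universal. We may take \(B=R^{1/2}\) and \(W\sim W_p(m,I_p)\). Put \(T=L-\E L\).

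Cauchy--Schwarz gives \((1+a_i)^2=(R^2)_{ii}^2\le(R^3)_{ii}\). Summing over \(i\),
\begin{equation}
\sum_ia_i^2\le a+\tr(A^3)\le h,
\qquad
-4\tr(A^3)\le-m^2\cK\le12a+8\tr(A^3).
\label{eq:K-bounds}
\end{equation}
In particular \(|\gamma|\le12\delta\). The theorem is therefore trivial when \(\delta\) is bounded below, and we assume from now on that \(\delta\) is smaller than a universal constant. Define
\[
s^2=\frac{p^2}{m^2}+\frac am,\qquad
\eps=\frac{p^2/m^3+h/m^2}{s^3}.
\]

\begin{lemma}
\label{lem:scales}
We have
\begin{gather}
\frac1{\sqrt m}+\frac{\|R\|}{ms}\le C\eps^{1/3},
\qquad
\frac{p+a}{m^2s^2}\le C\eps,
\label{eq:scales1}\\
c\le\frac\tau s\le C\delta^{-1/3},\qquad
\eps\le C\delta^{0.99},\qquad
\frac\tau s\,\eps^{4/3}\le C\delta^{1.3}.
\label{eq:scales2}
\end{gather}
\end{lemma}

\begin{proof}
Since \(a\le h\le a+a^{3/2}\), we have \(1/(ms)\le\eps\le1/p+m^{-1/2}\). Together with \(ms\le2m^{3/2}\) and \(\|R\|\le1+h^{1/3}\), this gives the first bound. The second says that \((p+a)s\le C(p^2/m+h)\). It follows from
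\[
s\le\frac pm+\sqrt{\frac am},\qquad
p\sqrt{\frac am}\le\frac{p^2}m+a,\qquad
a^{3/2}\le\sqrt p\,h\le\sqrt m\,h.
\]

By \eqref{eq:tau-bounds} and Lemmas~\ref{lem:null-variance} and~\ref{lem:null-transform}, \(\tau\ge cs\) and \(\eps\le(\tau/s)^3\delta\). If \(p\le m/2\), then \(\tau\le Cs\), and \eqref{eq:scales2} follows. If \(p>m/2\), then \(s\ge1/2\) and \(\cA\le C\), so \(\delta\le C(s/\tau)^3\). In this case also \(\tau/s\le C\sqrt{\log m}\) and \(\eps\le Cm^{-1/2}\), so \(\tau/s\le C\eps^{-1/300}\). Thus \(\eps^{1.01}\le C\delta\) and \((\tau/s)\eps^{4/3}\le C\eps^{1.33}\), which give the last two bounds.
\end{proof}

In particular, we may assume that \(\eps\) is small and \(m\) is large.

\subsection{Low frequencies}

The Laplace transform of \(T\) under \(R=I_p\) is given by the beta product \citep{Rouault2007}:
\begin{equation}
\phi_0(\theta)=e^{-b\theta}\prod_{j=1}^p
\frac{\Gamma(k_j/2+\theta)\Gamma(m/2)}{\Gamma(k_j/2)\Gamma(m/2+\theta)} .
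\label{eq:phi0}
\end{equation}

\begin{lemma}
\label{lem:local}
If \(\theta\) is purely imaginary and \(u=s|\theta|\le\eps^{-1/10}\), then
\[
\E e^{\theta T}=\phi_0(\theta)\,e^{(\tau^2-v)\theta^2/2}
\Bigl(1+\frac{\cK\theta^3}6\Bigr)+O\bigl(\eps^{4/3}(1+u)^4\bigr).
\]
\end{lemma}

\begin{proof}
Put \(w=2\theta/m\), \(q=m/2+\theta\), \(\zeta=w/(1+w)\), and
\[
e_1=\eps(1+u)^3,\qquad e_2=\eps^{1/3}(1+u).
\]
Both \(e_1\) and \(e_2\) are small, and the claimed error is \(O(e_1e_2)\). By \eqref{eq:scales1} and the bound on \(u\),
\begin{equation}
\frac{|\theta|^2(p+a)+|\theta|^3h}{m^2}\le Ce_1,
\qquad
|w|\,\|R\|+m^{-1/2}+e_1^{1/2}\le Ce_2 .
\label{eq:e1e2}
\end{equation}

\smallskip\noindent\emph{Step 1: expansion in the remainder.}
Following \citet{Zhao2026a}, write \(T=M-\cE\), where
\[
M=\log|W|-\E\log|W|-\sum_iZ_i,\qquad
\cE=\sum_i(\log Q_i-\E\log Q_i-Z_i).
\]
Put \(\cP=-\frac12\sum_i(Z_i^2-2/m)\). Each \(Q_i\) is the squared norm of a standard Gaussian vector in \(\mathbb R^m\), and two such vectors have cross covariance \(r_{ij}I_m\). An even function has no odd Hermite components. Mehler's formula \citep[Section~4]{Zhao2026a} therefore gives
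\[
\Var\sum_if(Q_i)\le(p+a)\Var f(Q_1)
\]
for every square integrable \(f\). Standard chi square estimates give \(\E Z_1^4\le Cm^{-2}\) and \(\E\{\log(1+Z_1)-Z_1+Z_1^2/2\}^2\le Cm^{-3}\). Since \(\cP\) is a Gaussian polynomial of degree four, hypercontractivity \citep[Chapter~5]{Janson1997} yields
\[
\|\cP\|_3\le C\sqrt{p+a}\,/m,\qquad
\|\cE-\cP\|_2\le C\sqrt{p+a}\,/m^{3/2}.
\]
For imaginary \(\theta\),
\[
\Bigl|e^{-\theta\cE}-1+\theta\cE-\frac{\theta^2\cP^2}2\Bigr|
\le|\theta\cP|^3+|\theta|^2|\cP||\cE-\cP|+|\theta|^2|\cE-\cP|^2 .
\]
Write \(\widetilde\E X=\E(Xe^{\theta M})/\E e^{\theta M}\); the denominator is nonzero by \eqref{eq:tilt1} below. Then
\begin{equation}
\E e^{\theta T}=\E e^{\theta M}
\Bigl(1-\theta\widetilde\E\cE+\frac{\theta^2}2\widetilde\E\cP^2\Bigr)+O(e_1e_2).
\label{eq:taylor}
\end{equation}

\smallskip\noindent\emph{Step 2: exact formulas under the tilt.}
First let \(\theta\) be small and positive. Put \(S=BWB^\top\), so that \(e^{\theta M}\) is proportional to \(|S|^\theta e^{-\theta\tr(S)/m}\). The Wishart density \citep[Theorem~3.2.1]{Muirhead1982} shows that, under \(\widetilde\E\),
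\[
S/m\sim W_p(\nu,\Omega/\nu),\qquad
\nu=2q,\qquad \Omega=R(I_p+\zeta A)^{-1}.
\]
Put \(z_i=\Omega_{ii}-1=\widetilde\E Z_i\) and \(J(\theta)=\psi(q)-\psi(m/2)-\log(1+w)\). The normalizing constant of this density and its gamma marginals give
\begin{align}
\E e^{\theta M}&=\phi_0(\theta)
\exp\Bigl\{p\int_0^\theta J-q\tr\Log(I_p+\zeta A)\Bigr\},
\label{eq:tilt1}\\
\widetilde\E\cE&=pJ(\theta)+\sum_i\{\log(1+z_i)-z_i\},
\label{eq:tilt2}\\
\widetilde\E\cP&=-\frac12\sum_i\Bigl(z_i^2+\frac{2\Omega_{ii}^2}\nu-\frac2m\Bigr).
\label{eq:tilt3}
\end{align}
The joint cumulants of \((Z_i,Z_j)\) are read off from the Wishart Laplace transform:
\[
\kappa_{11}=\frac{2\Omega_{ij}^2}\nu,\quad
\kappa_{12}=\frac{8\Omega_{ij}^2\Omega_{jj}}{\nu^2},\quad
\kappa_{21}=\frac{8\Omega_{ij}^2\Omega_{ii}}{\nu^2},\quad
\kappa_{22}=\frac{16\Omega_{ij}^2(2\Omega_{ii}\Omega_{jj}+\Omega_{ij}^2)}{\nu^3}.
\]
Hence
\begin{equation}
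\widetilde\E\cP^2=(\widetilde\E\cP)^2+\frac14\sum_{i,j}
\bigl(2\kappa_{11}^2+4z_iz_j\kappa_{11}+2z_i\kappa_{12}+2z_j\kappa_{21}+\kappa_{22}\bigr).
\label{eq:tilt4}
\end{equation}
On the convex set \(\{\operatorname{Re}\theta>-1/4,\ |w|\|R\|<1/10\}\), the expectations \(\E(Xe^{\theta M})\) for \(X=1,\cE,\cP,\cP^2\) are analytic. So are the right sides above, with logarithms given by their power series. By the identity theorem, \eqref{eq:tilt1}--\eqref{eq:tilt4} hold for our imaginary \(\theta\).

\smallskip\noindent\emph{Step 3: estimates.}
We have \(\|A\|\le\|R\|\), \(\|(I_p+\zeta A)^{-1}\|\le2\), and \(1+a_i=(R^2)_{ii}\le\|R\|\). Therefore
\[
|\Omega_{ij}|\le2,\qquad
\sum_j|\Omega_{ij}|^2\le4\|R\|,\qquad
\|\Omega-R\|_{\F}\le Ce_2\sqrt{p+a}.
\]
From \(\Omega=R-\zeta AR+\zeta^2AR(I_p+\zeta A)^{-1}A\) and \((AR)_{ii}=\|Ae_i\|^2=a_i\), where \(e_i\) is the \(i\)th coordinate vector, we get
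\[
z_i=-wa_i(1+O(e_2))=O(e_2).
\]
Also \(J'(\theta)=\psi_1(q)-1/q=1/(2q^2)+O(|q|^{-3})\), so \(J(\theta)=2\theta m^{-2}(1+O(e_2))\).

Now use \(\tr A=0\), \(q\zeta=\theta\), \(|\tr(A^k)|\le h\|R\|^{k-3}\) for \(k\ge3\), and the bounds \eqref{eq:K-bounds} and \eqref{eq:e1e2}. Equations \eqref{eq:tilt1} and \eqref{eq:tilt2} become
\begin{align}
\E e^{\theta M}&=\phi_0(\theta)e^{a\theta^2/m}
\Bigl\{1+\frac{p\theta^2}{m^2}
-\frac{(2a+\frac43\tr(A^3))\theta^3}{m^2}+O(e_1e_2)\Bigr\},
\label{eq:piece1}\\
-\theta\widetilde\E\cE&=-\frac{2p\theta^2}{m^2}
+\frac{2\theta^3}{m^2}\sum_ia_i^2+O(e_1e_2).
\label{eq:piece2}
\end{align}
By \eqref{eq:tilt3}, \(|\widetilde\E\cP|\le C\{|w|^2h+|w|(p+a)/m\}\), so \(\theta\widetilde\E\cP=O(e_1)\). In \eqref{eq:tilt4} we use
\[
\sum_{i,j}|\Omega_{ij}^4-r_{ij}^4|\le Ce_2(p+a),
\qquad
\sum_{i,j}|\Omega_{ij}|^2|z_iz_j|\le4\|R\|\sum_i|z_i|^2\le C\|R\||w|^2h .
\]
The terms containing \(\kappa_{12}\), \(\kappa_{21}\), and \(\kappa_{22}\) sum to \(O(e_2(p+a)/m^2)\). Thus
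\begin{equation}
\frac{\theta^2}2\widetilde\E\cP^2
=\frac{\theta^2}{m^2}\Bigl(p+\sum_{i\ne j}r_{ij}^4\Bigr)+O(e_1e_2).
\label{eq:piece3}
\end{equation}

Insert \eqref{eq:piece1}--\eqref{eq:piece3} into \eqref{eq:taylor}. The terms in \(p\theta^2\) cancel, and \(|\phi_0(\theta)e^{a\theta^2/m}|\le1\). We obtain
\[
\E e^{\theta T}=\phi_0(\theta)e^{a\theta^2/m}
\Bigl(1+\frac{\theta^2}{m^2}\sum_{i\ne j}r_{ij}^4+\frac{\cK\theta^3}6\Bigr)+O(e_1e_2).
\]
The coefficients of \(c_m\) are positive and sum to \(\psi_1(m/2)=2/m+2/m^2+O(m^{-3})\). Hence \(c_m(r)=2r^2/m+2r^4/m^2+O(r^4/m^3)\). By \eqref{eq:tau}, the two quadratic terms combine into \(e^{(\tau^2-v)\theta^2/2}\), up to the stated error.
\end{proof}

\subsection{High frequencies}

\begin{lemma}
\label{lem:decay}
There is a random variable \(\chi\in[0,1]\) such that \(\E(1-\chi)\le C\eps^2\) and
\[
|\E(\chi e^{\theta T})|\le C(s|\theta|)^{-600}
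\]
for every purely imaginary \(\theta\ne0\).
\end{lemma}

\begin{proof}
Label the variables so that
\begin{equation}
\sum_{l>j}r_{lj}^2k_j\ge\frac{ma}4 .
\label{eq:order}
\end{equation}
Either the given order or its reverse works, because the two weights of a pair \(j<l\) add up to \(2m+1-p+l-j\ge m\).

By Bartlett's decomposition \citep[Theorem~3.2.14]{Muirhead1982}, \(W=(\Delta+X)(\Delta+X)^\top\). Here \(\Delta\) is diagonal with \(\Delta_{jj}^2\sim\chi^2_{k_j}\). The matrix \(X\) is strictly lower triangular, with \(N=p(p-1)/2\) independent standard normal entries, and is independent of \(\Delta\). Given \(\Delta\), the variable \(T\) is a constant minus \(f=\sum_i\log Q_i\).

Let \(X_0\) be the strictly lower triangular part of \(A\Delta\). Write \(X+X_0=\rho\Theta\), where \(\rho=\|X+X_0\|_{\F}\), and let \(\partial\) denote differentiation in \(\rho\) with \(\Delta\) and \(\Theta\) fixed. Given \((\Delta,\Theta)\), the density of \(\rho\) is proportional to \(\rho^{N-1}\exp(-\|\rho\Theta-X_0\|_{\F}^2/2)\). Minus its logarithmic derivative is
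\[
\mathcal S=\frac{\|X\|_{\F}^2+\langle X_0,X\rangle-N+1}\rho,
\qquad\text{and}\qquad
\partial\mathcal S=1+\frac{N-1}{\rho^2}.
\]
Write \(O_*(x)\) for a variable whose \(L^r\) norm is at most \(C_rx\) for each fixed \(r\), provided that \(m\ge m_0(r)\). Only finitely many values of \(r\) will be used.

\smallskip\noindent\emph{Higher derivatives.}
Put \(\Upsilon=\max_im/Q_i\). Since \(p\le m\) and \(\Pp(Q_i<m/2)\le e^{-cm}\), we have \(\Upsilon=O_*(1)\). Along a ray, \(Q_i\) is a positive quadratic polynomial in \(\rho\). Its leading coefficient \(t_i\) satisfies \(\sum_it_i=\tr(\Theta^\top R\Theta)\le\|R\|\). Factoring the polynomial gives
\[
|\partial^k\log Q_i|\le2(k-1)!\,(t_i/Q_i)^{k/2}.
\]
As \(\|R\|/m\le p/m\le\min(1,s)\), it follows that
\begin{equation}
|\partial^kf|\le C_k(\Upsilon\|R\|/m)^{k/2}\le C_k\Upsilon^{k/2}s,\qquad k\ge2 .
\label{eq:higher}
\end{equation}

\smallskip\noindent\emph{The first derivative.}
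We have \(\sum_i\partial Q_i=2\langle\Theta,R(\Delta+X)\rangle=2\rho+2\langle\Theta,AX\rangle\). Therefore
\begin{equation}
\partial f=\frac{2\rho}m+\frac{2\langle X+X_0,AX\rangle}{m\rho}
-\sum_iZ_i\,\partial\log Q_i .
\label{eq:first}
\end{equation}
By Cauchy--Schwarz and \eqref{eq:scales1}, the last sum is at most
\[
2\Bigl(\sum_iZ_i^2\Bigr)^{1/2}(\Upsilon\|R\|/m)^{1/2}
=O_*\bigl(\sqrt{p\|R\|}/m\bigr)=O_*(s\eps^{1/6}).
\]
The Gaussian quadratic form \(\langle X,AX\rangle\) is centered, because \(A\) has zero diagonal. Since \(\sqrt N\le ms\) and \(\|X_0\|_{\F}=O_*(ms)\),
\[
\langle X+X_0,AX\rangle=O_*(\|R\|ms)=O_*(m^2s^2\eps^{1/3}).
\]
Next, \(\|X\|_{\F}^2-N\) and \(\langle X_0,X\rangle\) are \(O_*(ms)\), and \(\|X_0\|_{\F}^2-\E\|X_0\|_{\F}^2=O_*(a\sqrt m)\). With \eqref{eq:order} and \eqref{eq:scales1}, this gives
\[
\E\rho^2\ge m^2s^2/4,\qquad
\rho^2-\E\rho^2=O_*(m^2s^2\eps^{1/3}).
\]
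Apply Markov's inequality with twelfth moments. Outside an event of probability \(C\eps^2\), we have \(\rho\ge ms/3\), and each of the last two terms in \eqref{eq:first} is at most \(s/6\) in absolute value. On that complement, \(f_1:=\partial f/s\ge1/3\).

\smallskip\noindent\emph{Integration by parts.}
Fix a smooth \(\chi_0:\mathbb R\to[0,1]\) that vanishes on \((-\infty,1/6]\) and equals one on \([1/3,\infty)\). Put \(\chi=\chi_0(\rho/(ms))\chi_0(f_1)\). Then \(\E(1-\chi)\le C\eps^2\). On each ray, \(\chi\) has compact support in \((0,\infty)\), since \(f_1\to0\) as \(\rho\to\infty\). Define \(\mathcal Dg=(\partial-\mathcal S)(g/f_1)\). Since \(\partial e^{\theta T}=-s\theta f_1e^{\theta T}\), repeated integration by parts gives
\[
\E(\chi e^{\theta T})=(s\theta)^{-k}\,\E(e^{\theta T}\mathcal D^k\chi).
\]
On the support of \(\chi\), we have \(f_1\ge1/6\) and \(\rho\ge ms/6\). There \(\mathcal S=O_*(1)\), and all derivatives of \(\mathcal S\) are bounded. By \eqref{eq:higher}, \(|\mathcal D^k\chi|\) is bounded by a polynomial in \(|\mathcal S|\) and \(\Upsilon\) that depends only on \(k\). Take \(k=600\).
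\end{proof}

\subsection{Fourier inversion}

\begin{proof}[Proof of Theorem~\ref{thm:edgeworth}]
Put \(U=\delta^{-1/200}\) and \(t_1=U\tau/s\). By \eqref{eq:scales2}, \(cU\le t_1\le C\delta^{-1/2}\) and \(U\le\eps^{-1/10}\). Define
\begin{gather*}
\widehat g(t)=\E(\chi e^{itT/\tau}),\qquad
\Psi(t)=\phi_0(it/\tau)\,e^{-(1-v/\tau^2)t^2/2},\\
\widehat g_1(t)=\Psi(t)\Bigl(1+\frac{\cK(it)^3}{6\tau^3}\Bigr),\qquad
\widehat g_0(t)=e^{-t^2/2}\Bigl(1+\frac{\gamma(it)^3}6\Bigr).
\end{gather*}
Lemmas~\ref{lem:local} and~\ref{lem:decay} and \eqref{eq:scales2} give
\[
\int_{|t|\le t_1}|\widehat g-\widehat g_1|\le C\frac\tau s\eps^{4/3}U^5\le C\delta^{1.275},
\qquad
\int_{|t|>t_1}|\widehat g|\le C\frac\tau sU^{-599}\le C\delta^2 .
\]
By Lemma~\ref{lem:null-transform},
\[
\log\Psi(t)=-\frac{t^2}2-\frac{\cA(it)^3}{6\tau^3}+O(\delta^{4/3}t^4).
\]
Hence \(|\widehat g_1-\widehat g_0|\le C\delta^{4/3}(1+|t|)^9e^{-t^2/2}\) for \(|t|\le U\). The same lemma shows that \(|\Psi|\) is nonincreasing in \(|t|\), so \(|\Psi(t)|\le2e^{-U^2/2}\) for \(|t|\ge U\). The integrals of \(|\widehat g_1|\) over \(U\le|t|\le t_1\) and of \(|\widehat g_0|\) over \(|t|\ge cU\) are therefore \(O(\delta^2)\). Altogether,
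\[
\int_{\mathbb R}|\widehat g-\widehat g_0|\le C\delta^{1.275}.
\]

The measure \(\mathcal B\mapsto\E(\chi;T/\tau\in\mathcal B)\) thus has a density \(g\) within \(C\delta^{1.275}\), in supremum norm, of \(g_0(x)=\{1+\gamma(x^3-3x)/6\}\varphi(x)\). So \(\int_{-U}^U|g-g_0|\le C\delta^{1.27}\). The law of \(T/\tau\) dominates the measure \(g\1_{[-U,U]}\dd x\). Since \(\int g_0=1\) and \(\int_{|x|>U}|g_0|\le C\delta^2\), the mass left over is \(1-\int_{-U}^Ug=O(\delta^{1.27})\). This proves the expansion.

The two distances follow from
\[
\sup_x|(1-x^2)\varphi(x)|=\frac1{\sqrt{2\pi}},\qquad
\int|x^3-3x|\varphi(x)\dd x=\frac{2(1+4e^{-3/2})}{\sqrt{2\pi}} .
\qedhere
\]
\end{proof}

\subsection{The worst population matrix}

\begin{proof}[Proof of Corollary~\ref{cor:worst}]
Put \(\lambda=\cA/v^{3/2}\). Lemmas~\ref{lem:null-variance} and~\ref{lem:null-transform} give \(\lambda\le6/\{(d+1)\sqrt v\}\to0\) and \(1/m\le C\cA/v\). Therefore
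\begin{equation}
\Lambda(x)\le C\lambda\sqrt{\frac v{v+x}}+\sqrt{\frac8m},
\qquad
\Lambda_*\ge\max\Bigl(\lambda,\sqrt{\frac8m}\Bigr).
\label{eq:Lambda}
\end{equation}
So \(\Lambda_*\asymp\lambda+m^{-1/2}\to0\).

For any \(R\), put \(x=2a/m\). By \eqref{eq:tau-bounds}, \eqref{eq:K-bounds}, and \(\sum_i|\lambda_i(A)|^3\le a^{3/2}\), both \(|\gamma|\) and \(\delta\) are at most \(\Lambda(x)\). Theorem~\ref{thm:edgeworth} gives the upper bounds.

Now let all correlations equal \(\rho\in[0,m^{-1/4}]\). Then
\[
a=p(p-1)\rho^2,\qquad
\tr(A^3)=a^{3/2}(1+O(1/p)),\qquad
\sum_ia_i^2=a^2/p\le\rho a^{3/2}.
\]
Hence \(-\gamma=(1+o(1))\Lambda(x)\), uniformly in \(\rho\). As \(\rho\) varies, \(x\) covers \([0,x_*]\), where \(x_*=2p(p-1)m^{-3/2}\). Lemma~\ref{lem:null-variance} gives \(x_*/v\to\infty\). By \eqref{eq:Lambda}, \(\sup_{x\ge x_*}\Lambda(x)\le\sqrt{8/m}+o(\lambda)\), whereas \(\Lambda(x_*)\ge(1-o(1))\sqrt{8/m}\). Thus \(\sup_{x\le x_*}\Lambda(x)\sim\Lambda_*\), which proves the lower bounds.

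If \(\limsup p/m<1\), then \(v\asymp p^2/m^2\) and \(\cA\asymp v/m\), so \(\lambda\asymp1/p\). If also \(p/\sqrt m\to\infty\), then \eqref{eq:Lambda} gives \(\Lambda_*\sim\sqrt{8/m}\).
\end{proof}

\section{Scope and discussion}
\label{sec:discussion}

Outside Gaussianity, the normalization depends on the factor \(B\) and not only on \(R\). The dependence is through the two kurtosis terms in \eqref{eq:mu-sigma}. Under the null hypothesis \(B=I_p\), both terms vanish. The Gaussian calibration of the likelihood ratio test is therefore asymptotically valid for every component law with a finite fourth moment, whenever \(p\to\infty\) and \(p\le n-1\).

Theorem~\ref{thm:edgeworth} gives the exact order and constant for every sequence along which \(|\gamma|/\delta^{5/4}\to\infty\). When the terms in \(\gamma\) cancel, as they do for equicorrelation \(2/3\), it gives only an upper bound. We make no claim that the exponent \(5/4\) is optimal.

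Three questions are left open. The Gram--Schmidt argument needs a square matrix \(B\), so models with more latent components than observed variables are not covered. We obtain no rate for non-Gaussian data, where one would need more than four moments. Finally, we do not treat joint limits with other statistics, the third direction raised by \citet{Zhao2026a}.

\appendix

\section{Polygamma estimates}
\label{app:polygamma}

Both lemmas rest on the series \(|\psi_r(x)|=r!\sum_{l\ge0}(x+l)^{-r-1}\) for \(r\ge1\). Several of the bounds also appear in \citet{Zhao2026a,Zhao2026b}. Recall that \(v_j=2(1/k_j-1/m)\).

\begin{lemma}
\label{lem:null-variance}
For \(2\le p\le m\),
\[
\frac{p^2}{2m^2}\le v\le\frac{10p^2}{m(d+1)},\qquad
v\le C\frac{p^2}{m^2}\log m .
\]
If \(p\) is fixed and \(m\to\infty\), then \(m^2v\to p(p-1)\). If \(p/m\to1\), then \(v\to\infty\). If \(p\to\infty\), then \((d+1)\sqrt v\to\infty\), and
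\[
\max_jv_j=o(v),\qquad
\sum_jv_j\sim v,\qquad
b=\sum_j\Bigl(\log\frac{k_j}m-\frac1{k_j}\Bigr)+\frac pm+o(\sqrt v).
\]
\end{lemma}

\begin{proof}
Integrating \(x^{-2}\le|\psi_2(x)|\le x^{-2}+2x^{-3}\) over \([k_j/2,m/2]\) gives
\[
v_j\le\psi_1(k_j/2)-\psi_1(m/2)\le v_j(1+4/k_j),
\qquad
v_j=\frac{2(j-1)}{mk_j}.
\]
Summation gives the bounds on \(v\), the limit for fixed \(p\), and \(v\ge2\log\{(m+1)/(d+1)\}-2\). If \(p\le m/2\), then \((d+1)\sqrt v\ge cp\). If \(p>m/2\), then \(v\ge1/8\), and \(v\to\infty\) along any subsequence on which \(d\) is bounded. So \((d+1)\sqrt v\to\infty\) as \(p\to\infty\).

Consequently \(\max_jv_j\le C\sqrt v/(d+1)=o(v)\) and \(\sum_jk_j^{-2}\le2/(d+1)=o(\sqrt v)\). Also \(0\le v-\sum_jv_j\le8(p/m)\sum_jk_j^{-2}=o(v)\). The formula for \(b\) follows from \(\psi(k/2)=\log(k/2)-1/k+O(k^{-2})\).
\end{proof}

\begin{lemma}
\label{lem:null-transform}
For \(2\le p\le m\),
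\[
\frac{2p^2}{m^3}\le\cA\le C,\qquad
\frac{cv}m\le\cA\le\frac{6v}{d+1}.
\]
For purely imaginary \(\theta\), the modulus \(|\phi_0(\theta)|\) is nonincreasing in \(|\theta|\), and
\[
\Bigl|\log\phi_0(\theta)-\frac{v\theta^2}2+\frac{\cA\theta^3}6\Bigr|
\le C\cA^{4/3}|\theta|^4 .
\]
\end{lemma}

\begin{proof}
The numbers \(v\) and \(\cA\) are the sums over \(j\) of the integrals of \(|\psi_2|\) and \(\psi_3\) over \([k_j/2,m/2]\). For \(x\ge1/2\),
\[
\psi_3(x)\ge2x^{-3},\qquad
|\psi_2(x)|\le5x^{-2},\qquad
|\psi_{r+1}(x)|\le(r+1)|\psi_r(x)|/x .
\]
These give the four bounds on \(\cA\). The term \(j=p\) alone gives \(\cA\ge c(d+1)^{-3}\). Since \(|\psi_4(x+\theta)|\le|\psi_4(x)|\), the fourth derivative of \(\log\phi_0\) on the imaginary axis is bounded by
\[
\sum_j\int_{k_j/2}^{m/2}|\psi_4(x)|\dd x\le\frac{8\cA}{d+1}\le C\cA^{4/3}.
\]
Taylor's theorem gives the expansion. Finally, \eqref{eq:phi0} and the product formula for the gamma function give
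\[
|\phi_0(\theta)|^2=\prod_{j=1}^p\prod_{l\ge0}
\frac{1+|\theta|^2/(m/2+l)^2}{1+|\theta|^2/(k_j/2+l)^2},
\]
and every factor is nonincreasing in \(|\theta|\).
\end{proof}

\end{document}
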